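\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\begin{document}
\title{The Linear DoF Region of the Three-User MIMO Broadcast Channel with Alternating CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the MIMO broadcast channel (BC) in which the transmitter's knowledge of each user's channel alternates among perfect ($\sP$), delayed ($\sD$) and none ($\sN$), and the transmitter has at least as many antennas as all the receivers together. For three users, we determine the degrees of freedom (DoF) region under linear precoding for every distribution on the $27$ joint states and every choice of receive antenna numbers. The region is given by one explicit linear program with $18$ matching conditions. Next, for any number of users, we prove an outer bound for arbitrary codes that depends on the whole joint distribution. It gives the exact sum DoF of a family of three-user patterns. For example, the sum DoF is $17/7$ when the users take turns being the only delayed user. Finally, it gives the DoF region of the two-user MIMO BC for all distributions on the nine states, which closes a gap left by Rassouli, Hao and Clerckx. Whether linear codes are optimal for every three-user pattern remains open.
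\end{abstract}

\section{Introduction}
The multiplexing gain of a multi-antenna BC depends on the channel state information at the transmitter (CSIT). Maddah-Ali and Tse \cite{MAT} showed that completely outdated CSIT increases it. Davoodi and Jafar \cite{AIS} showed that finite-precision CSIT does not. Tandon, Jafar, Shamai and Poor \cite{TJSP} let the CSIT of each user alternate among $\sP$, $\sD$ and $\sN$. They found the DoF region of the symmetric two-user MISO BC, which depends only on the marginal probabilities of the states (see also \cite{CE}). Rassouli, Hao and Clerckx \cite{RHC} gave outer bounds for $K$ users and showed that marginals do not suffice when $K\geq3$. For the two-user MIMO BC with states $\sP$ and $\sN$, their inner and outer bounds meet only for some distributions.

Beyond two users, exact results concern special patterns. For three single-antenna users whose states never change, bounds and schemes were given in \cite{MV,ATS}, and the linear DoF region was found by Lashgari, Tandon and Avestimehr \cite{LTA}. Schemes for particular alternating patterns appear in \cite{MV,SEN}. Time-invariant partial CSIT is treated in \cite{dK,PC}, and two-user MIMO channels with time-invariant CSIT in \cite{WV,DJ2}.

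The question raised by \cite{TJSP,RHC} is how the DoF region depends on the joint distribution of the states. We answer it for three users in the linear setting of \cite{LTA}. Our contributions are the following.
\begin{itemize}
\item We find the linear DoF region of the three-user MIMO BC for every joint distribution. The region of \cite{LTA} is the case of single-antenna users and a distribution concentrated on one state.
\item We prove an outer bound for $K$ users and arbitrary codes. Its main step is that a receiver in state $\sN$ in effect decodes the most significant digits of the whole input and gains nothing from the rest of its output.
\item We obtain the exact sum DoF, for arbitrary codes, of a family of three-user patterns. We also give a pattern for which the two results do not meet.
\item We find the DoF region of the two-user MIMO BC for arbitrary codes and all nine states. In particular, the inner bound of \cite{RHC} is optimal.
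\end{itemize}

Several ingredients are borrowed. The reuse of overheard equations comes from \cite{MAT}. Tracking what each receiver knows, and optimizing over types of transmissions by a linear program, is the method of Wang and Kuo for erasure networks \cite{Wang,KW}. The lattice generated by three subspaces goes back to Dedekind \cite{Ded}, and three-subspace decompositions were used for computation broadcast in \cite{YJ}. Our Lemma 4 is a pointwise form of the alignment estimate of \cite{AIS}, close to Kaufman's proof of the projection theorem \cite{Kau}.

Section \ref{s2} describes the model. Section \ref{s3} states the three-user region and Section \ref{s4} proves it. Section \ref{s5} gives the outer bound for arbitrary codes, and Section \ref{s6} examines its tightness. Section \ref{s7} treats two users, and Section \ref{s8} concludes.

Logarithms are binary and $[a:b]=\{a,\ldots,b\}$. When there are three users, $\{i,j,l\}=\{1,2,3\}$. A \emph{down-set} of a partially ordered set contains everything below each of its elements. A random vector is \emph{generic} in a subspace if it has a density on that subspace.

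\section{System Model}\label{s2}
A transmitter with $M$ antennas has independent uniform messages $W_1,\ldots,W_K$ for $K$ users. User $j$ has $N_j$ antennas, $M\geq\sum_jN_j$, and user $j$ receives
\[
Y_j(t)=\bH_j(t)X(t)+Z_j(t),\qquad t\in[1:n].
\]
All channel and noise entries are i.i.d.\ $CN(0,1)$, and $\sum_t\|X(t)\|^2\leq nP$. The receivers know all the channels.

The CSIT pattern is a fixed sequence $s(t)\in\{\sP,\sD,\sN\}^K$, known to everyone, in which each joint state $s$ has a limiting frequency $\lambda_s$. The transmitter learns $\bH_j(t)$ before slot $t$ if $s_j(t)=\sP$, after slot $t$ if $s_j(t)=\sD$, and never if $s_j(t)=\sN$. The input $X(t)$ is a function of the messages and the available CSIT. The \emph{DoF region} is the closure of the set of limits $d_j=\lim_{P\to\infty}R_j/\log P$ of achievable rates.

As in \cite{LTA}, a \emph{linear code} sends $X(t)=\mathbf V(t)w$. Here $w$ stacks vectors $w_j\in\mathbb C^{m_j}$, and $\mathbf V(t)$ is a function of the available CSIT. Almost surely, $w_j$ must be a linear function of the noiseless outputs of user $j$. The \emph{linear DoF region} is the closure of the set of limits of $(m_j/n)_j$ as $n\to\infty$. It is contained in the DoF region, by the usual power scaling and outer coding.

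\section{The three-user region}\label{s3}
A symbol can involve the users in four ways. It can be private to one user, shared by two, or common to all three. It can also belong to a triple of symbols, one for each user, that sum to zero. Accordingly, let $\cQ$ be the set of ten \emph{labels} $p_j$, $e_{ij}=e_{ji}$, $c$ and $f_j$, ordered by
\[
c<e_{ij}<f_j<p_j\qquad\text{for all }i\neq j.
\]
The labels of user $j$ form $\cQ_j=\{c,e_{ij},e_{jl},f_j,p_j\}$. This set has six proper down-sets, counting the empty one.

A \emph{pool} is a nonempty down-set $F$ of $\cQ$ that does not contain exactly two of $f_1,f_2,f_3$. There are $28$ pools. A pool specifies which symbols are mixed in a slot. The pair $(s,F)$ \emph{serves} user $j$ if $s_j\neq\sN$ or $F\subseteq\cQ_j$.

An \emph{inventory} is a vector $x\in\mathbb R^8$, written in the basis $p_1,p_2,p_3,f,e_{12},e_{13},e_{23},c$. We write $x(q)$ for its coordinate at label $q$, with $x(f_j)=x(f)$ for every $j$. For a user $l$ and a pool $F$, the \emph{reaction} $\rho_l(F)$ is given by the first line below that applies, for either order of $i$ and $j$:
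\begin{equation}\label{rho}
\rho_l(F)=\begin{cases}
f-p_i-p_j & \text{if }p_i,p_j\in F,\\
e_{il}-p_i & \text{if }p_i\in F,\\
e_{il}+e_{jl}-f & \text{if }f_i\in F,\\
c-e_{ij} & \text{if }e_{ij}\in F,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $\mathcal R$ be the convex cone generated by all the reactions.

\textbf{Theorem 1.} For $K=3$, a tuple $d\geq0$ is in the linear DoF region if and only if there are $r\in\mathcal R$ and $z_{s,F}\geq0$ with $\sum_Fz_{s,F}=\lambda_s$ such that the inventory
\begin{equation}\label{inv}
x=\sum_jd_jp_j+r+\sum_{s,F}z_{s,F}\sum_{l:\,s_l=\sD}N_l\,\rho_l(F)
\end{equation}
satisfies, for every user $j$ and every proper down-set $G$ of $\cQ_j$,
\begin{equation}\label{hall}
\sum_{q\in\cQ_j\setminus G}x(q)\ \leq\ N_j\sum_{\substack{(s,F)\text{ serves }j\\F\cap\cQ_j\not\subseteq G}}z_{s,F}.
\end{equation}

Here $z_{s,F}$ is the fraction of slots with state $s$ that use pool $F$. Each antenna in state $\sD$ forces a reaction, and $r$ counts the reactions that the transmitter performs voluntarily. The coordinates of $x$ may be negative. The $18$ conditions (\ref{hall}) say that each user can receive all the symbols assigned to it.

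\section{Proof of Theorem 1}\label{s4}
\subsection{Achievability}
We use $B$ blocks of length $n_0$, followed by a short tail. In each block, pool $F$ is used in $n_0z_{s,F}+o(n_0)$ slots of state $s$. We write $r$ as a nonnegative combination of reactions, and perform each of them $n_0$ times its coefficient, rounded down. The scheme uses public randomness, which can be fixed at the end by Fubini's theorem.

A \emph{symbol} is a linear form in $w$ that is known to the transmitter. Each block creates labelled symbols. A symbol with a label in $\cQ_j$ is a \emph{token} of user $j$, and user $j$ will decode all its tokens. Symbols with labels $f_1,f_2,f_3$ are created together, as triples with sum zero. Each block also introduces $\lfloor n_0d_j\rfloor$ fresh coordinates of $w_j$, with label $p_j$.

We call the symbols of the preceding block \emph{old}. A \emph{draw} from a set of labels is a combination, with independent Gaussian coefficients, of the old symbols having those labels. Let $\Pi(F)$ be the span of the old symbols with labels in $F$.

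\subsubsection{Reactions} The four nonzero reactions of user $l$ are performed as follows. Each has a \emph{carrier}, which is a combination of the new tokens of user $l$.
\begin{itemize}
\item $f-p_i-p_j$: Draw $u_i$ from $\cQ_i$ and $u_j$ from $\cQ_j$. Create the triple with members $u_i$, $u_j$ and $-u_i-u_j$, labelled $f_i,f_j,f_l$. The carrier is $u_i+u_j$.
\item $e_{il}-p_i$: Draw $u$ from $\cQ_i$ and create it with label $e_{il}$. The carrier is $u$.
\item $e_{il}+e_{jl}-f$: List the old triples. Add to the list every triple that has $u$ and $-u$ at two users and $0$ at the third, where $u$ is an old token of both these users. Take a Gaussian combination $(a_1,a_2,a_3)$ of the list. Create $a_i$ with label $e_{il}$ and $a_j$ with label $e_{jl}$. The carrier is $a_i$.
\item $c-e_{ij}$: Draw $u$ from $\{c,e_{ij}\}$ and create it with label $c$. The carrier is $u$.
\end{itemize}
In every case and for every user $k$, a positive coordinate of the reaction at $q\in\cQ_k$ gives user $k$ one new token with label $q$. A negative coordinate at $q\in\cQ_k$ gives user $k$ one \emph{equation}. The equation expresses a combination of its new tokens as a generic combination of its old tokens with labels at most $q$. For user $l$ in the third reaction, the equation is $a_i+a_j=-a_l$.

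\subsubsection{Transmission} Consider a slot with pool $F$. Let $\bH_{\sP}$ stack the channels of the users in state $\sP$, and let the columns of $\mathbf B$ be a basis of its null space. The transmitter sends
\[
X=\bH_{\sP}^{\dagger}a+\mathbf Bu,
\]
where $\dagger$ denotes the pseudo-inverse. Each entry of $a$ that is meant for an antenna of user $j$ is a draw from $F\cap\cQ_j$. The entries of $u$ are draws from $F$.

The users in state $\sP$ receive $a$. Since $M\geq\sum_jN_j$, the other channels, stacked and multiplied by $\mathbf B$, almost surely have full row rank. So, given the channels and $a$, the other outputs are jointly generic in $\Pi(F)$. A user in state $\sN$ with $F\subseteq\cQ_j$ therefore receives generic combinations of its old tokens with labels in $F$. The remaining users in state $\sN$ ignore the slot.

Let $y$ be an output of a user $l$ in state $\sD$. The transmitter knows $y$ after the slot. Consider the linear map that takes the coefficients of a draw $\delta$ from $F\cap\cQ_l$, together with the coefficients used in reaction $\rho_l(F)$, to
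\[
\delta+\text{carrier}.
\]
Its image is exactly $\Pi(F)$. Indeed, by (\ref{rho}), the draw and the carrier cover all the labels of $F$ except possibly $f_j$ in the second and third lines. In that case $f_i,f_j\in F$, so $f_l\in F$ and the relation $a_j=-a_i-a_l$ covers $f_j$.

The transmitter picks a preimage of $y$, adds a Gaussian vector from the kernel, and performs the reaction with the resulting coefficients. These coefficients have a density. User $l$ obtains the equation $y-\text{carrier}=\delta$.

Hence every antenna of a served user $j$ gives one equation, whose right side is a generic combination of its old tokens with labels in $F\cap\cQ_j$. Different equations of one user involve disjoint groups of coefficients. Given the channels and the earlier blocks, all these coefficients have a joint density.

\subsubsection{Decoding} Fix a user $j$. Join each of its tokens of block $b$ to the equations of block $b+1$ in which that token may appear. Each equation is joined to all the tokens whose labels lie in some down-set of $\cQ_j$. So Hall's condition needs to be checked only for the sets of all tokens with labels outside a down-set $G$.

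For such a set, count the tokens and subtract the number of neighbouring equations that come from reactions. The result is $n_0$ times the left side of (\ref{hall}), up to $o(n_0)$. The number of neighbouring equations that come from antennas is $n_0$ times the right side, up to $o(n_0)$. By the deficiency form of Hall's theorem, all but $o(n_0)$ of the tokens can be matched to distinct equations. The corresponding square submatrix has a determinant that is a nonzero polynomial in the coefficients, so it is almost surely invertible.

In the tail, the transmitter sends one at a time the unmatched tokens and all the tokens of block $B$. This takes $O(n_0)+B\,o(n_0)$ slots. Each user then recovers its tokens backwards, from block $B$ to block $1$, and these include $w_j$. Letting $n_0\to\infty$ and then $B\to\infty$ proves achievability.

\subsection{Converse}
We regard noiseless outputs as vectors in the space $V$ of linear forms in $w$. Let $\cX_t$ be the row space of $\mathbf V(t)$, and let $V_j$ be the span of the coordinates of $w_j$. We use the following form of Rado's theorem \cite{Rado,Lov}.

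\textbf{Lemma 1.} Let $U_0,U_1,\ldots,U_m$ be subspaces. For each $a\in[1:m]$, take $k_a$ generic vectors of $U_a$, all independent. Almost surely, these vectors and $U_0$ span a space of dimension
\[
\min_{I\subseteq[1:m]}\Big\{\dim\Big(U_0+\sum_{a\in I}U_a\Big)+\sum_{a\notin I}k_a\Big\}.
\]

Now let $A=(A_1,A_2,A_3)$ be subspaces with sum $V$. Write $A_{ij}=A_i\cap A_j$, and attach a subspace to each label:
\begin{align*}
A(c)&=A_1\cap A_2\cap A_3, & A(e_{ij})&=A_{ij},\\
A(f_j)&=A_j\cap(A_i+A_l), & A(p_j)&=A_j.
\end{align*}
For a set $G$ of labels, let $A(G)=\sum_{q\in G}A(q)$. Define the inventory $x_A$ by
\[
x_A(q)=\dim A(q)-\dim A(\{q':q'<q\}).
\]
The three numbers $x_A(f_j)$ agree, because each equals $\sum_k\dim A_k-\sum_{k<k'}\dim A_{kk'}+\dim A(c)-\dim V$. For every down-set $G$ of $\cQ_j$,
\begin{equation}\label{codim}
\sum_{q\in\cQ_j\setminus G}x_A(q)=\dim A_j-\dim A(G).
\end{equation}

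For a subspace $\cX$, define $F_A(\cX)\subseteq\cQ$ as follows. It always contains $c$, and it contains
\begin{align*}
e_{ij}&\quad\text{iff }\cX\not\subseteq A_l,\\
f_j&\quad\text{iff }\cX\not\subseteq A_i+A_{jl}\text{ and }\cX\not\subseteq A_l+A_{ij},\\
p_j&\quad\text{iff }\cX\not\subseteq A_i+A_l.
\end{align*}
This set is a pool, and it can only shrink when the spaces $A_k$ grow. If $\cX\subseteq A_j$, then $F_A(\cX)\subseteq\cQ_j$.

\textbf{Lemma 2.} (a) $\cX\cap A_j\subseteq A(F_A(\cX)\cap\cQ_j)$.

(b) Adding a vector $y$ to $A_l$ changes $x_A$ by $\rho_l(F_A(\mathbb Cy))$.

\begin{proof}
(a) If $p_j$ is absent from the pool, then $\cX\cap A_j\subseteq A(f_j)$. If $f_j$ is absent, say $\cX\subseteq A_i+A_{jl}$, then $\cX\cap A_j\subseteq A_{ij}+A_{jl}$. If $e_{ij}$ is absent, then $\cX\cap A_j\subseteq A_{jl}$. If $e_{ij}$ and $e_{jl}$ are both absent, then $\cX\cap A_j\subseteq A(c)$.

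(b) The inventory $x=x_A$ is equivalent, by an invertible linear map, to the eight numbers
\begin{align*}
\dim V&=\textstyle\sum_kx(p_k)+2x(f)+\sum_{k<k'}x(e_{kk'})+x(c),\\
\dim A_j&=\textstyle\sum_{q\in\cQ_j}x(q),\qquad\dim A(c)=x(c),
\end{align*}
and $\dim(A_i+A_l)=\dim V-x(p_j)$.

If $y\in A_l$, nothing changes. Otherwise $\dim A_l$ increases by one. Moreover, $\dim(A_l+A_i)$ increases iff $y\notin A_l+A_i$, and $\dim A(c)$ increases iff $y\in A_l+A_{ij}$. There are four cases:
\begin{enumerate}
\item $y$ lies in neither of $A_l+A_i$ and $A_l+A_j$;
\item $y$ lies in $A_l+A_i$ only (or in $A_l+A_j$ only);
\item $y$ lies in both, but not in $A_l+A_{ij}$;
\item $y$ lies in $A_l+A_{ij}$.
\end{enumerate}
By the formulas above, the changes of $x$ are the first four vectors of (\ref{rho}), in this order. The conditions in (\ref{rho}) select the same cases. For case 3, this follows from
\[
(A_j+A_{il})\cap(A_i+A_{jl})=A_{ij}+A_{il}+A_{jl}\subseteq A_l+A_{ij},
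\]
which shows that $f_i$ or $f_j$ is in the pool.
\end{proof}

Several antennas observe the same slot, and the pool may change as their outputs are added one by one. The next lemma shows that, nevertheless, one distribution on pools accounts for all of them.

\textbf{Lemma 3.} For each $l$, add $k_l$ generic vectors of $\cX$ to $A_l$, all independent, and call the result $A'$. Almost surely there is a probability distribution $\pi$ on the pools $F$ with $F_{A'}(\cX)\subseteq F\subseteq F_A(\cX)$ such that
\[
x_{A'}-x_A=\sum_F\pi_F\sum_lk_l\,\rho_l(F).
\]

\begin{proof}
Choose pairwise independent $v_1,v_2,v_3\in\mathbb C^2$ with sum zero, and let $\Phi(A)=\sum_kA_k\otimes v_k$. The relation $\sum_ka_k\otimes v_k=0$ holds iff $a_1=a_2=a_3$. Therefore
\[
\dim\Phi(A)=\sum_k\dim A_k-\dim A(c),
\]
and $\cX\otimes v_l\subseteq\Phi(A)$ iff $\cX\subseteq A_l+A_{ij}$.

It follows that $x_{A'}$ and $F_{A'}(\cX)$ are determined by the dimensions of the spaces
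\[
\sum_{k\in S}A'_k,\quad\cX+\sum_{k\in S}A'_k,\quad\Phi(A'),\quad\cX\otimes v_l+\Phi(A').
\]
Each added vector contributes at most one generic generator to each of these spaces, so Lemma 1 gives their dimensions.

Now replace $V$, $A_k$ and $\cX$ by direct sums of $m$ copies of themselves. Add $mk_l$ generic vectors of $\cX^m$ to $A_l^m$ for each $l$, and call the result $A''$. Every term in the formula of Lemma 1 is multiplied by $m$. Thus $x_{A''}=mx_{A'}$ and $F_{A''}(\cX^m)=F_{A'}(\cX)$.

Add these vectors in $m$ rounds, with $k_l$ vectors for user $l$ in each round. The pool of $\cX^m$ shrinks from $F_A(\cX)$ to $F_{A'}(\cX)$, so it changes in at most nine rounds. In any other round it is a constant $F$. A generic vector of $\cX^m$ has the same pool as $\cX^m$, so by Lemma 2(b) such a round adds $\sum_lk_l\rho_l(F)$ to the inventory. Each exceptional round adds a bounded vector. Divide by $m$ and take a convergent subsequence of the frequencies of the pools.
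\end{proof}

We can now analyze an arbitrary linear code.

\subsubsection{Slots without CSIT} Fix a user $j$ and condition on all the channels that are in state $\sP$ or $\sD$. Let $U_0$ be spanned by $V_j$ and the outputs of user $j$ in those two states. In each of its $\sN$-slots $t$, user $j$ receives $N_j$ independent generic vectors of $\cX_t$. Let $I_j$ be a set of $\sN$-slots that attains the minimum in Lemma 1, and put
\[
A_j^*=U_0+\sum_{t\in I_j}\cX_t.
\]
Call a slot \emph{useful} for user $j$ if it is in $I_j$ or is not an $\sN$-slot of user $j$.

By decodability, the span of all the outputs of user $j$ contains $U_0$. By Lemma 1, this span is the direct sum of $A_j^*$ and the span of the outputs in the slots that are not useful. The useful outputs lie in $A_j^*$. Hence they span $A_j^*$.

\subsubsection{Evolution of the inventory} For fixed sets $I_1,I_2,I_3$, define a sequence of triples $A^t$, starting from $A_j^0=V_j$. Slot $t$ has two stages.

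In the first stage, add to $A_j$ the outputs of user $j$ if $s_j(t)=\sP$, and add all of $\cX_t$ if $t\in I_j$. By Lemma 2(b), the inventory changes by an element of $\mathcal R$.

In the second stage, add the outputs of the users in state $\sD$. Given the past and the first stage, these are independent generic vectors of $\cX_t$. So Lemma 3 applies and gives a distribution $\pi_t$.

There are finitely many choices of $(I_1,I_2,I_3)$, so almost surely this holds for all of them at once. In particular it holds for the sets chosen above, although those depend on the channels. Fix such a realization. Then $A_j^n=A_j^*$, and $x_{A^n}/n$ has the form (\ref{inv}), with $d_j=m_j/n$ and $z_{s,F}=\frac1n\sum_{t:s(t)=s}\pi_{t,F}$.

\subsubsection{The inequalities} Let $F_t=F_{A^t}(\cX_t)$. A useful output of user $j$ in slot $t$ lies in $\cX_t\cap A_j^t$. If $F_t\cap\cQ_j\subseteq G$, Lemma 2(a) puts it in $A^t(G)\subseteq A^n(G)$. Since the useful outputs span $A_j^n$,
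\[
\dim A_j^n-\dim A^n(G)\leq N_j\,\#\{t\text{ useful}:F_t\cap\cQ_j\not\subseteq G\}.
\]
Every pool in the support of $\pi_t$ contains $F_t$. If $t\in I_j$, every such pool is also contained in $\cQ_j$, because $\cX_t\subseteq A_j$ after the first stage. With (\ref{codim}), this gives (\ref{hall}).

The pairs $(\lambda,d)$ allowed by (\ref{inv}) and (\ref{hall}) form a polyhedron, which is closed. Letting $n\to\infty$ completes the proof. \hfill$\square$

\section{An outer bound for arbitrary codes}\label{s5}
We now allow any $K$ and any code. A \emph{type} is a family $\Delta$ of subsets of $[1:K]$ that is closed under taking subsets, contains $\emptyset$, and does not contain $[1:K]$. It lists the groups of users that cannot reconstruct the current input from their own messages and past observations. The pair $(s,\Delta)$ \emph{serves} user $j$ if $s_j\neq\sN$ or $\{j\}\notin\Delta$.

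\textbf{Theorem 2.} If $d$ is in the DoF region, there are $r_{l,\Delta}\geq0$ and $z_{s,\Delta}\geq0$ with $\sum_\Delta z_{s,\Delta}=\lambda_s$ such that
\begin{equation}\label{hS}
h(S)=\sum_{l\in S}\Big[d_l+\sum_{\Delta\ni S}\Big(r_{l,\Delta}+N_l\sum_{s:\,s_l=\sD}z_{s,\Delta}\Big)\Big]
\end{equation}
satisfies, for all $S\subseteq[1:K]$ and $j\notin S$,
\begin{equation}\label{cut}
h(S\cup\{j\})-h(S)\leq N_j\sum_{\substack{(s,\Delta)\text{ serves }j\\S\in\Delta}}z_{s,\Delta}.
\end{equation}

The rest of this section proves Theorem 2. Let $L=\lceil\log\sqrt P\rceil$. For a complex vector $y$ and $a\in[0:L]$, let $[y]_a=\lfloor2^{a-L}y\rfloor$, with the floor taken in each real coordinate. For $b\leq a$, $[y]_a$ determines $[y]_b$. Given $[y]_b$, each real coordinate of $[y]_a$ has $2^{a-b}$ possible values.

Constants in $O(\cdot)$ depend only on $M$ and $K$. We write $\alpha\lesssim\beta$ if $\alpha\leq\beta+O(n\log L)+n\epsilon_n$, where $\epsilon_n\to0$ for fixed $P$. The collection of all the channels in slot $t$ is $\bH(t)$, and $\bH^t=(\bH(1),\ldots,\bH(t))$.

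\subsection{Discretization and a projection lemma}
As in \cite{AIS}, write $\lfloor X(t)\rfloor=2^LX^+(t)+\bar X(t)$. Here $X^+(t)$ has integer real coordinates, and $\bar X(t)$ lies in the set $\mathcal C$ of vectors with real coordinates in $[0:2^L-1]$. By the power constraint, the sequence $X^+$ has entropy $O(n)$.

Given $X^+$, the channels and $\lfloor\bH_j\bar X\rfloor$, the true output of user $j$ is known up to an error of bounded variance. It therefore carries only $O(n)$ further bits about the messages. From now on, $X$ denotes $\bar X$ and $Y_j(t)$ denotes $[\bH_j(t)X(t)]_L$. Fano's inequality gives
\begin{equation}\label{fano}
H(W_j|Y_j^n,\bH^n)\lesssim0.
\end{equation}

The next lemma is proved in the Appendix. Let $X=(X_1,\ldots,X_m)\in\mathcal C^m$ and $U$ be random, and let $a_1,\ldots,a_m\in[0:L]$ be functions of $U$. For $b=(b_t)$ with $0\leq b_t\leq a_t$, write $[X]_b=([X_t]_{b_t})_t$. Let $\Gamma_b(x)$ be the set of $x'$ for which $[x']_b$ and $[x]_b$ differ by at most one in every real coordinate. With $P_U$ the conditional law of $X$ given $U$, define
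\[
\varphi_k=\min_b\Big\{-\log P_U(\Gamma_b(X))+2k\sum_t(a_t-b_t)\Big\}.
\]
Let $b^*$ be a minimizer, chosen as a function of $(X,U)$.

\textbf{Lemma 4.} Let $\bG=(\bG_t)$ be $k\times M$ matrices with $CN(0,1)$ entries, where $k\leq M$, and let $Y=([\bG_tX_t]_{a_t})_t$.

(a) Whatever the dependence among $\bG$, $X$ and $U$,
\begin{align*}
H(Y|\bG,U)&\leq H(b^*,[X]_{b^*}|U)+2k\,\E\sum_t(a_t-b_t^*)+O(m)\\
&\leq\E\varphi_k+O(m\log L).
\end{align*}

(b) If the entries of $\bG$ are mutually independent, then
\[
H(Y|\bG,U)\geq\E\varphi_k-2I(\bG;X,U)-O(m\log L).
\]

\subsection{Slots without CSIT}
Fix a user $j$. Apply Lemma 4 to its $\sN$-slots, with $a_t=L$ and with $\bG$ its channels in those slots. Let $U$ consist of $W_j$, the other outputs of user $j$, and all the other channels. Then $\bG$ is independent of $(X,U)$.

Call the minimizer $\ell_j(t)$, and set $\ell_j(t)=L$ in the other slots. The collection $\ell$ of these numbers, over all users and slots, has entropy $O(n\log L)$. Define
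\begin{align*}
\hat Y_j(t)&=[\bH_j(t)X(t)]_{\ell_j(t)},\qquad\Theta_t=(\ell,\bH^t),\\
O_j(t)&=\begin{cases}[X(t)]_{\ell_j(t)}&\text{if }s_j(t)=\sN,\\Y_j(t)&\text{otherwise,}\end{cases}
\end{align*}
and $A_j^t=(W_j,O_j(1),\ldots,O_j(t))$. We claim that
\begin{equation}\label{decodes}
H(A_j^n|\hat Y_j^n,\Theta_n)\lesssim0.
\end{equation}

To prove this, let $Y,\hat Y,O$ denote the sequences of user $j$ in its $\sN$-slots. Let $\tilde H$ denote entropy conditioned on $\Theta_n$ and on the other outputs of user $j$. Put $R=2N_j\E\sum_t(L-\ell_j(t))$.

Lemma 4(b) and the second inequality of Lemma 4(a) give $\tilde H(O|W_j)+R\lesssim\tilde H(Y|W_j)$. Also $\tilde H(\hat Y|O)=O(n)$ and $\tilde H(Y|\hat Y)\leq R$. Using (\ref{fano}), we obtain
\begin{align*}
\tilde H(W_j,O,\hat Y)&\lesssim\tilde H(W_j,O)\lesssim\tilde H(W_j,Y)-R\\
&\lesssim\tilde H(Y)-R\leq\tilde H(\hat Y),
\end{align*}
which is (\ref{decodes}).

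The variable $\ell$ depends on future channels, but only weakly. With $W=(W_1,\ldots,W_K)$, put $\kappa_t=I(\bH(t);W,\ell\,|\,\bH^{t-1})$. Then
\[
\sum_t\kappa_t=I(\bH^n;\ell\,|\,W)=O(n\log L).
\]
Write $\eta_t=\kappa_t+\log L$, and let $\hat h(S)=H(A_S^n|\Theta_n)$, where a subscript $S$ collects the users in $S$. The chain rule and (\ref{decodes}) give
\begin{align}
\hat h(S)={}&n\sum_{l\in S}R_l+\sum_tH(O_S(t)|A_S^{t-1},\Theta_t)\nonumber\\
&+O(n\log L),\label{grow}\\
\hat h(S\cup\{j\})-\hat h(S)\lesssim{}&\sum_tH(\hat Y_j(t)|A_S^t,\Theta_t).\label{deliver}
\end{align}
For (\ref{grow}), note that adding $\bH(t)$ to the conditioning lowers the entropy of $A_S^{t-1}$ by at most $\kappa_t$.

\subsection{One slot}
Fix $t$ and write $X=X(t)$. Expand $H(O_S(t)|A_S^{t-1},\Theta_t)$ by the chain rule. Take first the users that are not in state $\sD$, in increasing order, and then those in state $\sD$.

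The term of a user $l$ of the first kind is a nonincreasing function of $S\ni l$, and it vanishes at $S=[1:K]$. By taking level sets, it is a nonnegative combination of the functions $1(S\in\Delta)$. These terms produce the numbers $r_{l,\Delta}$.

Let $U_S$ consist of $A_S^{t-1}$, $\Theta_t$, and the variables $O_l(t)$ of the first kind with $l\in S$. Let $\bG_S$ stack the current channels of the users of $S$ that are in state $\sD$, and let $k_S$ be its number of rows. For $k_S\geq1$, let $\bG'$ be an independent Gaussian matrix of the same size. For a level $a$ that is a function of $\ell$, put $\psi_S(a)=H([\bG'X]_a|\bG',U_S)$. Then, for $j\notin S$,
\begin{align}
H([\bG_SX]_a|U_S)&=\psi_S(a)+O(\eta_t),\label{one}\\
H([\bH_j(t)X]_a|A_S^t,\Theta_t)&\leq\frac{N_j}{k_S}\psi_S(a)+O(\eta_t).\label{two}
\end{align}

To see this, use Lemma 4 with $m=1$ and with $U$ equal to $U_S$ without $\bG_S$. We have $I(\bG_S;X,U)\leq\kappa_t$, so both entropies in (\ref{one}) equal $\E\varphi_{k_S}+O(\eta_t)$. Next, apply Lemma 4(a) to $\bG_S$ stacked with $\bH_j(t)$, and use $\varphi_{k_S+N_j}\leq(1+N_j/k_S)\varphi_{k_S}$. Subtracting (\ref{one}) gives (\ref{two}).

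We now split the levels $[1:L]$ into layers. Let $E$ be a subset of the users that are in state $\sN$. The levels $a$ for which $E=\{j:s_j(t)=\sN,\ \ell_j(t)\geq a\}$ form an interval $(\alpha_E,\beta_E]$, which may be empty. Put $\mu_E=\E[\beta_E-\alpha_E]/L$, so that $\sum_E\mu_E=1$. Define
\[
\gamma_E(S)=\frac{H([\bG'X]_{\beta_E}\,|\,[\bG'X]_{\alpha_E},\bG',U_S)}{2Lk_S},
\]
with two exceptions. If $S$ meets $E$ or $S=[1:K]$, set $\gamma_E(S)=0$. In the remaining cases with $k_S=0$, set $\gamma_E(S)=\mu_E$.

In the first exception, the entropy being replaced is $O(1)$, because $U_S$ determines $[X]_{\beta_E}$ whenever the layer is nonempty. Hence, for $k_S\geq1$, the chain rule gives
\begin{equation}\label{layers}
\psi_S(\ell_j(t))=2Lk_S{\sum_E}'\gamma_E(S)+O(1).
\end{equation}
Here $\sum'$ runs over the sets $E\ni j$ if $s_j(t)=\sN$, and over all $E$ otherwise. The same formula holds for $\psi_S(L)$, with the sum over all $E$.

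We have $0\leq\gamma_E\leq\mu_E=\gamma_E(\emptyset)$. Moreover, $\gamma_E$ is nonincreasing in $S$. Indeed, the rows of $\bG'$ are exchangeable, so Han's inequality shows that the entropy per row does not increase with the number of rows. Enlarging $S$ also adds conditioning.

Therefore $\{S:\gamma_E(S)>\theta\}$ is a type for $0<\theta<\mu_E$, and it does not contain $\{j\}$ for any $j\in E$. Choose $E$ with probability $\mu_E$ and then $\theta$ uniformly in $(0,\mu_E)$. This defines a distribution $\pi_t$ on types.

By (\ref{one}), the users in state $\sD$ contribute
\[
2Lk_S\,\pi_t\{\Delta:S\in\Delta\}+O(\eta_t)
\]
to (\ref{grow}). The term of slot $t$ in (\ref{deliver}) is at most
\begin{align*}
&2LN_j{\sum_E}'\gamma_E(S)+O(\eta_t)\\
&\leq2LN_j\,\pi_t\{\Delta\ni S:(s(t),\Delta)\text{ serves }j\}+O(\eta_t).
\end{align*}
For $k_S\geq1$, this follows from (\ref{two}) and (\ref{layers}). For $k_S=0$, it follows by counting digits: the layers with $E\cap S\neq\emptyset$ are known up to $O(1)$ bits, and each other level costs at most $2N_j$ bits.

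Set $z_{s,\Delta}=\frac1n\sum_{t:s(t)=s}\pi_{t,\Delta}$, and divide (\ref{grow}) and (\ref{deliver}) by $2Ln$. This gives (\ref{hS}) and (\ref{cut}) with errors that vanish as $n\to\infty$ and then $P\to\infty$. The constraints are polyhedral, so they remain feasible in the limit. \hfill$\square$

\section{On the tightness for three users}\label{s6}
It is convenient to use Theorem 2 in dual form. Choose weights $\omega_{S,j}\geq0$ for $j\notin S$, and put
\[
\nu(S)=\sum_{j\in S}\omega_{S\setminus\{j\},j}-\sum_{j\notin S}\omega_{S,j}.
\]
Suppose that $\nu(S)\geq0$ for every nonempty $S$. Weighting (\ref{cut}) by $\omega_{S,j}$ and using (\ref{hS}), we get
\begin{equation}\label{dual}
\sum_jd_j\sum_{S\not\ni j}\omega_{S,j}\leq\sum_s\lambda_s\max_\Delta\sum_{S\in\Delta}\chi_{s,\Delta}(S),
\end{equation}
where
\[
\chi_{s,\Delta}(S)=\sum_{\substack{j\notin S\\j\text{ served}}}N_j\omega_{S,j}-\nu(S)\sum_{\substack{l\in S\\s_l=\sD}}N_l.
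\]

In this section $K=3$ and $N_j=1$. A pattern is \emph{symmetric} if $\lambda$ is invariant under permutations of the users.

\textbf{Corollary 1.} Suppose that state $\sN$ never occurs. Let $\lambda^{(k)}$ be the fraction of slots in which exactly $k$ users are in state $\sP$. Every code satisfies
\begin{equation}\label{seven}
d_1+d_2+d_3\leq\frac{12\lambda^{(0)}+14\lambda^{(1)}+17\lambda^{(2)}+21\lambda^{(3)}}{7}.
\end{equation}
If the pattern is symmetric and $2\lambda^{(0)}\leq3\lambda^{(2)}$, the right side is the sum DoF.

\begin{proof}
Take $\omega_{\emptyset,j}=4$ and all the other weights equal to $1$. Then $\nu=2$ on singletons and $\nu=1$ on pairs. We have $\chi(\emptyset)=12$. A singleton has $\chi=2$ in state $\sP$ and $\chi=0$ in state $\sD$. A pair has $\chi=1$ if both its users are in state $\sP$, and $\chi\leq0$ otherwise. So a slot with $k$ users in state $\sP$ contributes at most $12+2k+\binom k2$ to (\ref{dual}). This proves (\ref{seven}).

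For achievability, use Theorem 1 with $r=0$ and the following schedules, each averaged over all permutations of the users. We write $\langle\cdot\rangle$ for the smallest pool containing the given labels. The four counts are the total numbers of tokens of kinds $p,f,e,c$, over all users.
\begin{itemize}
\item Seven slots $\sP\sP\sD$: use $\cQ$ once, $\langle p_1,p_3\rangle$ three times and $\langle p_3\rangle$ three times. With $17$ message symbols, the counts are $(12,3,6,0)$.
\item One slot $\sP\sD\sD$: use $\langle p_3\rangle$. With $2$ message symbols, the counts are $(1,0,2,0)$.
\item Two slots $\sP\sP\sD$ and three slots $\sD\sD\sD$: use $\cQ$ in the first two. In the others, use $\langle f_1,f_2\rangle$, $\langle e_{12}\rangle$ and $\langle c\rangle$ for $\frac12$, $\frac32$ and $1$ slots. With $10$ message symbols, the counts are $(6,\frac32,3,\frac92)$.
\end{itemize}
In each schedule, these counts equal the numbers of served antennas for which the top label of $F\cap\cQ_j$ is of that kind. So (\ref{hall}) holds by symmetry. Time sharing among these schedules and zero forcing in state $\sP\sP\sP$ attains (\ref{seven}) whenever $2\lambda^{(0)}\leq3\lambda^{(2)}$.
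\end{proof}

Thus the sum DoF is $17/7$ for the symmetric mixture of $\sP\sP\sD$, $\sP\sD\sP$ and $\sD\sP\sP$. It is $2$ for the symmetric mixture of $\sP\sD\sD$, $\sD\sP\sD$ and $\sD\sD\sP$. With the same marginals, patterns made of $\sP\sP\sP$ and $\sD\sD\sD$ achieve $28/11$ and $23/11$ \cite{RHC}. So the marginals fail to determine the DoF even when state $\sN$ is absent.

Theorems 1 and 2 do not always agree. Consider the symmetric pattern with $\sN\sN\sN$ in a quarter of the slots and a permutation of $\sP\sP\sD$ in the rest.

Weight (\ref{hall}) by $10$, $5$, $3$ and $3$ for $G=\emptyset$, $\{c\}$, $\{c,e_{ij},e_{jl}\}$ and $\cQ_j\setminus\{p_j\}$. Tokens of kinds $p,f,e,c$ then have weights $21,18,15,10$, and the four reactions have weights $12,9,6,0$. Checking the pools shows that a $\sP\sP\sD$ slot contributes at most $51$ and an $\sN\sN\sN$ slot at most $30$. Hence the linear sum DoF is at most $61/28$.

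This value is attained by time sharing between the first schedule above and a variant of it. In the variant, the three slots with pool $\langle p_3\rangle$ are replaced by $\sN\sN\sN$ slots with pool $\langle e_{12}\rangle$, and there are $14$ message symbols.

Theorem 2, on the other hand, allows sum DoF $9/4$ for this pattern. To see this, use the type $\{\emptyset\}$ in state $\sN\sN\sN$. In state $\sP\sP\sD$, use the type consisting of all proper subsets other than $\{1,3\}$, and symmetrize.

The source of the gap is that the linear converse keeps track of $\dim(A_1\cap A_2\cap A_3)$, which is not a combination of joint entropies. We do not know whether nonlinear codes can exceed $61/28$ here.

\section{Two-user MIMO}\label{s7}
For two users, no such gap arises.

\textbf{Theorem 3.} Let $K=2$. For all $N_1$, $N_2$ and every distribution on the nine states, the DoF region equals the linear DoF region. It is the set of $d\geq0$ for which (\ref{hS}) and (\ref{cut}) are feasible.

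\begin{proof}
The converse is Theorem 2. For achievability, apply Theorem 1 with a third user that has $N_3=0$ and $d_3=0$.

To a type $\Delta$, associate the smallest pool that contains $e_{12}$, contains $p_1$ if $\{2\}\in\Delta$, and contains $p_2$ if $\{1\}\in\Delta$. The two notions of serving then agree. Let $\{i,l\}=\{1,2\}$. The reaction of user $l$ is $e_{12}-p_i$ if $\{l\}\in\Delta$, and zero otherwise. Turn the numbers $r_{l,\Delta}$ into voluntary reactions in the same way.

The resulting inventory has
\begin{align*}
x(p_l)&=h(\{1,2\})-h(\{i\}),\\
x(p_l)+x(e_{12})&=h(\{l\}),
\end{align*}
and its other coordinates vanish. So (\ref{hall}) for user $l$ follows from (\ref{cut}). Use $S=\emptyset$ if $e_{12}\notin G$, and $S=\{i\}$ otherwise.
\end{proof}

\textbf{Corollary 2.} Let $N_1\geq N_2$, and suppose that state $\sD$ never occurs. The DoF region is given by $0\leq d_j\leq N_j$ and
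\begin{align*}
\frac{d_1}{N_1}+\frac{d_2}{N_2}&\leq1+\lambda_{\sP\sP}+\lambda_{\sN\sP},\\
d_1+d_2&\leq N_1+N_2\lambda_{\sP\sP}+N_2\min\Big\{\lambda_{\sP\sN},\frac{N_2}{N_1}\lambda_{\sN\sP}\Big\}.
\end{align*}

\begin{proof}
This region is achievable by \cite[Sec.~VII]{RHC}, where it is shown to be optimal when $N_1\lambda_{\sP\sN}\leq N_2\lambda_{\sN\sP}$.

For the first inequality, use (\ref{dual}) with $\omega_{\emptyset,2}=1/N_2$, $\omega_{\{2\},1}=1/N_1$ and the other weights zero. For the second, take $\omega_{\emptyset,1}=\omega_{\{1\},2}=1-a$ and $\omega_{\emptyset,2}=\omega_{\{2\},1}=a$, where $0\leq a\leq1$. The states $\sP\sP$, $\sP\sN$, $\sN\sP$ and $\sN\sN$ contribute, respectively,
\[
N_1+N_2,\quad N_1+\max\{N_2-aN_1,0\},\quad N_1+aN_2,\quad N_1.
\]
The choices $a=0$ and $a=N_2/N_1$ give the two terms of the minimum.
\end{proof}

\section{Conclusion}\label{s8}
We determined the linear DoF region of the three-user MIMO BC for every alternation of perfect, delayed and no CSIT. Four reactions among shared symbols, together with a matching condition at each user, account for all linear schemes. For arbitrary codes, we proved a $K$-user outer bound that gives the two-user MIMO region and the sum DoF of a family of three-user patterns. The optimality of linear codes for all three-user patterns, and the region for four or more users, remain open.

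\appendices
\section{Proof of Lemma 4}
(a) Given $[X_t]_{b_t}$ and $\bG_t$, each real coordinate of $[\bG_tX_t]_{a_t}$ takes at most $O(1+\|\bG_t\|)\,2^{a_t-b_t}$ values. Since $\E\log(1+\|\bG_t\|)=O(1)$, describing $b^*$, then $[X]_{b^*}$, and then $Y$ gives the first inequality.

The set $\Gamma_b(x)$ depends only on $(b,[x]_b)$. For fixed $b$, each point lies in at most $9^{Mm}$ of these sets. Hence
\[
(b,[x]_b)\ \mapsto\ \frac{P_U(\Gamma_b(x))}{(9^M(L+1))^m}
\]
is a sub-probability distribution. By Gibbs' inequality,
\[
H(b^*,[X]_{b^*}|U)\leq\E[-\log P_U(\Gamma_{b^*}(X))]+O(m\log L).
\]
This gives the second inequality.

(b) Let $\xi(x,u,g)$ be the $P_u$-probability of the set of inputs $x'$ that give the same output as $x$ under the matrices $g$.

Fix $x$, $u$ and $x'$. Let $b_t$ be the largest level in $[0:a_t]$ at which $[x'_t]_{b_t}$ and $[x_t]_{b_t}$ differ by at most one in every real coordinate. Level $0$ always qualifies. If $b_t<a_t$, then $\|x'_t-x_t\|\geq2^{L-b_t-1}$.

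Equal outputs require every real coordinate of $\bG_t(x'_t-x_t)$ to be smaller than $2^{L-a_t}$ in modulus. For an independent Gaussian matrix $\bG_t$, this event has probability at most $C\,2^{-2k(a_t-b_t)}$, where $C\geq1$ is a constant. Since $x'\in\Gamma_b(x)$, summing over $b$ gives
\[
\E_{\bG}\,\xi(x,u,\bG)\leq(C(L+1))^m\,2^{-\varphi_k(x,u)}.
\]

Now apply the Donsker--Varadhan inequality to the joint law of $\bG$ and $(X,U)$, with the product of the two marginals as the reference. It yields
\[
\E[\varphi_k+\log\xi(X,U,\bG)]\leq I(\bG;X,U)+O(m\log L).
\]

Finally, $\E[-\log\xi]-H(Y|\bG,U)$ is the average divergence between the law of $Y$ given $(\bG,U)$ and the image of $P_U$ under the channel map. By data processing, it is at most $I(\bG;X|U)\leq I(\bG;X,U)$. Combining the last two bounds proves (b). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 7, 2012.
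\bibitem{AIS} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 10, 2016.
\bibitem{TJSP} R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO BC,'' arXiv:1208.5071.
\bibitem{CE} J. Chen and P. Elia, ``Optimal DoF region of the two-user MISO-BC with general alternating CSIT,'' arXiv:1303.4352.
\bibitem{RHC} B. Rassouli, C. Hao and B. Clerckx, ``DoF analysis of the MIMO broadcast channel with alternating/hybrid CSIT,'' arXiv:1601.07325.
\bibitem{MV} K. Mohanty and M. K. Varanasi, ``On the DoF region of the $K$-user MISO broadcast channel with hybrid CSIT,'' arXiv:1312.1309.
\bibitem{ATS} S. Amuru, R. Tandon and S. Shamai, ``On the degrees-of-freedom of the 3-user MISO broadcast channel with hybrid CSIT,'' arXiv:1402.4729.
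\bibitem{LTA} S. Lashgari, R. Tandon and S. Avestimehr, ``MISO broadcast channel with hybrid CSIT: Beyond two users,'' arXiv:1504.04615.
\bibitem{SEN} M. Seif, A. El-Keyi and M. Nafie, ``Achievable degrees of freedom of the $K$-user MISO broadcast channel with alternating CSIT via interference creation-resurrection,'' arXiv:1605.02928.
\bibitem{dK} P. de Kerret, D. Gesbert, J. Zhang and P. Elia, ``Optimal DoF of the $K$-user broadcast channel with delayed and imperfect current CSIT,'' arXiv:1604.01653.
\bibitem{PC} E. Piovano and B. Clerckx, ``Optimal DoF region of the $K$-user MISO BC with partial CSIT,'' arXiv:1703.07191.
\bibitem{WV} Y. Wang and M. K. Varanasi, ``Degrees of freedom of the two-user MIMO broadcast channel with private and common messages under hybrid CSIT models,'' arXiv:1603.06910.
\bibitem{DJ2} A. G. Davoodi and S. A. Jafar, ``Degrees of freedom region of the $(M,N_1,N_2)$ MIMO broadcast channel with partial CSIT: An application of sum-set inequalities based on aligned image sets,'' arXiv:1901.06010.
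\bibitem{Wang} C.-C. Wang, ``Capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' arXiv:1010.2433.
\bibitem{KW} W.-C. Kuo and C.-C. Wang, ``Two-flow capacity region of the COPE principle for wireless butterfly networks with broadcast erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Ded} R. Dedekind, ``\"Uber die von drei Moduln erzeugte Dualgruppe,'' \emph{Math. Ann.}, vol. 53, 1900.
\bibitem{YJ} Y. Yao and S. A. Jafar, ``The capacity of 3 user linear computation broadcast,'' arXiv:2206.10049.
\bibitem{Kau} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Rado} R. Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol. 13, 1942.
\bibitem{Lov} L. Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys}, Academic Press, 1977.
\end{thebibliography}
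\end{document}
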